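\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Exact Supercritical Crossover Lines and Their End Points for the Charged Gauss-Bonnet AdS Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The supercritical crossover lines $L_\pm$ of the six-dimensional charged Gauss-Bonnet AdS black hole have been computed numerically at one charge, near its two critical points, and the fate of their $\mathbb Z_2$ symmetry was left open. We obtain these lines in closed form at every charge and follow them over their whole length. For every charged spherical Lovelock AdS black hole with nonnegative couplings, we prove that $L_-$ stops at a finite point and that no crossover line joins two critical points. In the six-dimensional Gauss-Bonnet model, exactly three of the four lines stop, each at a square-root end point. Throughout the triple-point window we also classify all compressibility maxima, and find two further branches that obey a different scaling law. The scaling coefficients of $L_\pm$ and their first corrections are given exactly. The $\mathbb Z_2$ symmetry holds at leading order and is broken at relative order $(T-T_c)^{1/2}$, for every charge and every dimension $d\ge5$. In six dimensions the breaking has opposite signs at the two critical points.
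\end{abstract}

\maketitle

\section{Introduction}

The liquid-gas coexistence curve of a simple fluid stops at the critical point. Beyond that point the free energy is smooth, but the response functions still have peaks, and the loci of these peaks are used to tell liquid-like from gas-like states. Li and Jin~\cite{LiJin} proposed to locate the peaks of the compressibility along paths parallel to the critical isochore. This gives two crossover lines $L_\pm$, on which the pressure offset and the density obey
\begin{equation}
\delta P^\pm\propto(T-T_c)^{\beta+\gamma},\qquad \delta\rho^\pm\propto(T-T_c)^{\beta}.
\label{law}
\end{equation}

Charged anti-de Sitter (AdS) black holes have a transition of the same kind once the cosmological constant is treated as a pressure~\cite{KRT,KM}. Their supercritical region has been studied through complex zeros of the partition function~\cite{XuMann,LCWX,Fan} and through the lines $L_\pm$. Wang, Li, Jin and Li~\cite{WLJL} verified Eq.~(\ref{law}) numerically in six black hole models.

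Several analytic results are available. Cui and Fan~\cite{CuiFan} parametrized $L_\pm$ for the van der Waals fluid and for several AdS black holes, and noticed that $L_-$ turns back in temperature. They also showed that the two lines have equal leading amplitudes at any mean-field critical point, which is an emergent $\mathbb Z_2$ symmetry. Li and Jin~\cite{LiJin2} predicted from field mixing that the corrections to scaling generically violate this symmetry. Xu and Baggioli~\cite{XuBag} showed that the lines depend on the choice of paths, and remarked that the construction ceases to apply far from criticality. For isobaric and isothermal paths, ridges of finite length are familiar in model fluids~\cite{BR,Jagla}.

The Gauss-Bonnet (GB) term gives a richer phase diagram. In six dimensions the charged GB-AdS black hole has small, intermediate and large phases (SBH, IBH, LBH), a triple point and two critical points~\cite{WeiLiu,Frassino}. Xia and Xu~\cite{XiaXu} computed $L_\pm$ near both critical points at the charge $Q=0.18$ and found agreement with $\beta=1/2$, $\gamma=1$. Their fitted amplitudes differ between the two lines by $20$--$40\%$. They asked whether this signals a true breaking of the $\mathbb Z_2$ symmetry, and what controls it.

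Here we answer this question for all charges. We also determine what happens to the lines of one critical point as they approach the other, which no expansion about a critical point can decide. The main tool is an exact differential relation along the lines, valid in any Lovelock theory. It shows that the picture of two boundaries dividing the supercritical region into three parts is only local.

Section~\ref{II} collects the thermodynamic quantities. In Sec.~\ref{III} we solve for the crossover lines and establish their global structure (Theorems~\ref{t1}--\ref{t3}). Section~\ref{IV} gives the scaling laws and the symmetry breaking (Theorem~\ref{t4}), and Sec.~\ref{V} concludes. Two estimates are proved in the appendices.

\section{Thermodynamic properties of the charged Gauss-Bonnet AdS black hole}\label{II}

We work at fixed charge $Q$ and take the horizon radius as the specific volume, $v=r_h$, with density $\rho=1/v$. A constant rescaling of $v$ changes nothing below. The equation of state of a charged spherical Lovelock black hole in $d$ dimensions is linear in the temperature~\cite{Cai,Frassino}:
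\begin{equation}
P=TA(v)-B(v),\qquad
A=\frac{d-2}{4}\sum_j \frac{j\mu_j}{v^{2j-1}},\qquad
B=\frac{d-2}{16\pi}\sum_j\frac{(d-2j-1)\mu_j}{v^{2j}}-\frac{Q^2}{8\pi v^{2d-4}} .
\label{eos}
\end{equation}
The sums run over $1\le j\le (d-1)/2$. We assume $\mu_1=1$ and $\mu_j\ge0$.

A dot will denote $-v\,d/dv$, the derivative with respect to $\ln\rho$. The inverse isothermal compressibility is
\begin{equation}
K\equiv\kappa_T^{-1}=w\,(T-T_{sp}),\qquad w=\dot A>0,\qquad T_{sp}=\dot B/w ,
\label{K}
\end{equation}
where $T_{sp}(v)$ is the spinodal temperature. A state is locally stable if $K>0$. The critical points are the stationary points of $T_{sp}$. We call one \emph{regular} if $\ddot T_{sp}<0$ there.

In GB gravity the only higher coupling is $\mu_2=\alpha_{\rm eff}>0$, and we choose units with $\alpha_{\rm eff}=1$. With $u=v^2$ and $q=Q^2$,
\begin{gather}
T_{sp}=\frac{(d-3)u+2(d-5)-2q\,u^{4-d}}{2\pi v(u+6)},\qquad
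\dot T_{sp}=\frac{F(u)}{2\pi v(u+6)^2},\label{Tsp}\\
F(u)=(d-3)u^2-12u+12(d-5)-2q\,u^{4-d}\left[(2d-5)u+6(2d-7)\right].\label{F}
\end{gather}
For $d=6$ we have $A=(u+2)/v^3$, $w=(u+6)/v^3$ and
\begin{equation}
F=\frac{2(7u+30)}{u^2}\,[g(u)-q],\qquad
g=\frac{3u^2(u-2)^2}{2(7u+30)},\qquad
g'=\frac{3u(u-2)(21u-20)(u+6)}{2(7u+30)^2}.
\label{g}
\end{equation}
As in the appendix of Ref.~\cite{XiaXu}, there are three critical points $c_1,c_2,c_3$ when
\begin{equation}
0<q<q_*\equiv g(20/21)=880/21609 .
\end{equation}
Since $g(5/2)>q_*$, their positions $u_i=v_i^2$ satisfy
\begin{equation}
0<u_3<\tfrac{20}{21}<u_2<2<u_1<\tfrac52 .
\label{roots}
\end{equation}
The points $c_1$ and $c_3$ are regular, while $c_2$ is a minimum of $T_{sp}$ and is unstable. The function $F$ is positive on $(u_3,u_2)$ and $(u_1,\infty)$, and negative on $(0,u_3)$ and $(u_2,u_1)$. Substituting $q=g(u)$ gives, at any of the three points,
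\begin{equation}
T_c=\frac{9u+4}{\pi v(7u+30)},\qquad P_c=\frac{63u^2-48u+20}{16\pi u^2(7u+30)},
\label{crit}
\end{equation}
and both are positive. According to the numerical study~\cite{WeiLiu}, in the triple-point window $0.1705<Q<0.1946$ the points $c_1$ and $c_3$ are the ends of the IBH-LBH and SBH-IBH coexistence curves.

\section{Supercritical crossover lines and their end points}\label{III}

\subsection{Closed form of the lines}

Fix a regular critical point $c$ of Eq.~(\ref{eos}) and define
\begin{equation}
y=\ln\frac{v_c}{v},\qquad a=A(v_c),\qquad x=A(v)-a,\qquad W=w^2-x\dot w .
\end{equation}
The variables $x$ and $y$ have the same sign, and $\dot x=w$. The paths parallel to the critical isochore are the level sets of
\begin{equation}
\delta P=P(v,T)-P(v_c,T)=Tx-B(v)+B(v_c).
\label{dP}
\end{equation}
We look for local maxima of $\kappa_T$ along these paths, among locally stable states. There are none on the isochore itself, where $K$ is linear in $T$.

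We first record the sign of $W$. Write $W=\dot w\,(a-R)$ with $R=A-w^2/\dot w$. The function $w$ is a sum of exponentials of $y$ with positive coefficients and positive exponents. Hence $\dot w>0$, and the Cauchy-Schwarz inequality gives
\[
\dot R=w\,(w\ddot w-\dot w^2)/\dot w^2\ge0 .
\]
The inequality is strict except in Einstein gravity, where $R=0$. Also $W>0$ whenever $x\le0$. So there is a radius $v_*\in[0,v_c)$ with $W>0$ for $v>v_*$ and $W<0$ for $0<v<v_*$.

Differentiating Eq.~(\ref{dP}) gives
\begin{equation}
d(\delta P)=x\,dT+K\,dy .
\label{diff}
\end{equation}
On a path, therefore, $\dot T=-K/x\neq0$, and we may use $y$ in place of $T$ as the parameter. By Eq.~(\ref{K}),
\begin{equation}
\dot K\big|_{\delta P}=-\frac{W}{wx}\,K-w\dot T_{sp}.
\label{Kdot}
\end{equation}
For each $v\ne v_c,v_*$ this vanishes at exactly one temperature. The stationary points thus form a single curve parametrized by $v$:
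\begin{equation}
K_L=-\frac{x\,w^2\,\dot T_{sp}}{W},\qquad T_L=T_{sp}+\frac{K_L}{w},\qquad \delta P_L=T_Lx-B(v)+B(v_c).
\label{locus}
\end{equation}
These functions are analytic for $v>v_*$. They extend the parametrizations of Ref.~\cite{CuiFan} to every equation of state of the form~(\ref{eos}).

At fixed $v$, Eqs.~(\ref{K}) and~(\ref{dP}) show that $K$ is linear in $\delta P$ with slope $w/x$. Hence $K-K_L=(w/x)(\delta P-\delta P_L)$, and Eq.~(\ref{Kdot}) becomes
\begin{equation}
\dot K\big|_{\delta P}=-\frac{W}{x^2}\,\big[\delta P-\delta P_L(y)\big].
\label{type}
\end{equation}
On the curve~(\ref{locus}) this derivative vanishes, so $K$ changes only through $\delta P$. Together with Eq.~(\ref{diff}), this gives the two relations on which our analysis rests:
\begin{equation}
d(\delta P_L)=\frac{x}{w}\,dK_L,\qquad dT_L=\frac{x}{w}\,d\!\left(\frac{K_L}{x}\right).
\label{key}
\end{equation}

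Let $v>v_*$. By Eq.~(\ref{type}), a stationary point is a minimum of $K$ along its path if $\delta P_L$ increases with $y$ through that point, and a maximum if $\delta P_L$ decreases. With Eq.~(\ref{key}) we obtain the following criterion.

\begin{quote}
(C) A point of the curve with $K_L>0$ is a maximum of $\kappa_T$ where $K_L$ increases with $|y|$, and a minimum of $\kappa_T$ where $K_L$ decreases with $|y|$.
\end{quote}

Near $c$ we have $K_L\simeq-w\ddot T_{sp}\,y^2$, so two arcs of maxima leave the critical point. The line $L_+$ is the full arc with $v_*<v<v_c$, and $L_-$ is the full arc with $v>v_c$. Imposing positive pressure or global stability can only shorten them.

\subsection{End points in Lovelock gravity}

\begin{theorem}\label{t1}
Let $c$ be a regular critical point of Eq.~(\ref{eos}), in any dimension and for any charge and nonnegative couplings.
\begin{enumerate}
\item[(i)] The line $L_-$ ends at finite $v$, $T$ and $\delta P$, where the maximum of $\kappa_T$ merges with a minimum. So does $L_+$ if there is another critical radius in $(v_*,v_c)$.
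\item[(ii)] No arc of maxima in $v>v_*$ joins two critical points.
\item[(iii)] Every other regular critical point $c'$ with $v_{c'}>v_*$ emits exactly one arc of maxima for the paths defined by $c$. On this arc
\begin{equation}
\rho-\rho_{c'}\propto T-T_{c'},\qquad P(v,T)-P(v_{c'},T)\propto(T-T_{c'})^2 .
\label{widom}
\end{equation}
\end{enumerate}
\end{theorem}

\noindent\emph{Proof.} By Eq.~(\ref{locus}), $K_L$ vanishes at every critical radius above $v_*$. As $v\to\infty$ we have $x\to-a$, $W/w\to a$, $w=O(1/v)$ and $\dot T_{sp}=O(1/v)$, so $K_L\to0$. In both cases of (i), the analytic function $K_L$ therefore rises from zero at $c$ and later returns to zero. It has a first local maximum $v_f$. By (C), the stationary points are maxima of $\kappa_T$ before $v_f$ and minima just after it. By Eq.~(\ref{key}), $|\delta P_L|$ has a local maximum at $v_f$. The maximum and the minimum of $\kappa_T$ thus lie on a common path and merge as $\delta P\to\delta P_L(v_f)$. This proves (i).

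By (C), $K_L$ is monotonic on an arc of maxima. It is positive there, so it cannot vanish at both ends. This proves (ii).

Near $c'$, located at $y=y'$, we have $\dot T_{sp}\simeq-k'(y-y')$ with $k'>0$. Hence
\[
K_L\simeq\frac{xw^2k'}{W}\,(y-y'),\qquad T_L-T_{c'}\simeq\frac{xwk'}{W}\,(y-y'),
\]
with nonzero coefficients evaluated at $c'$. So $K_L$ is positive only on the side of $c'$ away from $c$, and there it increases with $|y|$. Finally, $P(v,T)-P(v_{c'},T)=(T-T_{c'})[A(v)-A(v_{c'})]+O((y-y')^3)$, which gives Eq.~(\ref{widom}). \hfill$\square$

\medskip
The arcs in (iii) are Widom-type lines of $c'$. They arise because the paths of $c$ cross the isochore of $c'$ transversally, in agreement with the local analysis of Ref.~\cite{XuBag}.

\subsection{Complete structure in six dimensions}

For the six-dimensional GB-AdS black hole, $\dot w=(u+18)/v^3$. This gives $W=E/v^4$ with
\begin{equation}
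E=a\,v\,(u+18)-8 ,
\end{equation}
and $v_*$ is the positive root of $E$. The lines of both critical points are then
\begin{equation}
K_L=-\frac{xF}{2\pi v^3E},\qquad
T_L=\frac{3u+2-2q/u^2}{2\pi v(u+6)}-\frac{xF}{2\pi(u+6)E},\qquad x=\frac{u+2}{v^3}-a .
\label{six}
\end{equation}
We write $L^{(1)}_\pm$ and $L^{(3)}_\pm$ for the lines of $c_1$ and $c_3$. The \emph{inner} lines $L^{(1)}_+$ and $L^{(3)}_-$ point towards the other critical radius. The following estimate is proved in Appendix~\ref{A}.

\begin{lemma}\label{l1}
Let $0<q<q_*$. For $c=c_1$ take the interval $(v_2,v_1)$ or $(v_1,\infty)$. For $c=c_3$ take $(v_3,v_2)$ or $(v_1,\infty)$. On each of these intervals $E>0$, $K_L>0$, and both $\ln K_L$ and $\ln|K_L/x|$ have strictly negative second derivative with respect to $y$.
\end{lemma}

\begin{theorem}\label{t2}
Let $d=6$ and $0<q<q_*$.
\begin{enumerate}
\item[(i)] The lines $L^{(1)}_-$, $L^{(1)}_+$ and $L^{(3)}_-$ end at the unique stationary point $v_f$ of $K_L$ in $(v_1,\infty)$, $(v_2,v_1)$ and $(v_3,v_2)$, respectively. Along each line $|\delta P|$ increases to a finite value $|\delta P_f|$, while $T$ rises to a single maximum and then falls to $T_f$. Near the end,
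\begin{equation}
|v-v_f|\propto|T-T_f|\propto|\delta P-\delta P_f|^{1/2}.
\label{sqrt}
\end{equation}
On a path with $\delta P/\delta P_f>1$, $\kappa_T$ has no extremum in the corresponding interval.
\item[(ii)] The line $L^{(3)}_+$ covers $v_*<v<v_3$. Along it $T$ and $\delta P$ increase to infinity.
\item[(iii)] If $q\ge1/200$, as holds throughout the triple-point window, the only other maxima form two arcs of the type~(\ref{widom}). The paths of $c_1$ give an unbounded arc that starts at $c_3$. The paths of $c_3$ give an arc that starts at $c_1$ and ends as in Eq.~(\ref{sqrt}).
\end{enumerate}
\end{theorem}

\noindent\emph{Proof.} On each interval of Lemma~\ref{l1}, $K_L$ and $|K_L/x|$ tend to zero at both ends. By strict concavity of their logarithms, each has exactly one stationary point, a nondegenerate maximum. By (C), the arc of maxima of $\kappa_T$ ends at the maximum $v_f$ of $K_L$, and the rest of the interval consists of minima.

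By Eq.~(\ref{key}), $v_f$ is also the only stationary point of $\delta P_L$ in the interval, and it is nondegenerate. Likewise $T_L$ rises and falls with $|K_L/x|$. Since $|x|$ increases with $|y|$, the maximum of $|K_L/x|$ comes before $v_f$. At $v_f$, Eq.~(\ref{diff}) gives $\dot T_L=-K_L/x\ne0$, and Eq.~(\ref{sqrt}) follows. The last claim of (i) follows from Eq.~(\ref{type}). The same argument applies to the fourth interval of Lemma~\ref{l1} and gives the arc starting at $c_1$ in (iii).

Now suppose $v_*<v_3$. On $(v_*,v_3)$ the three functions
\[
x,\qquad \frac1E,\qquad -\frac{F}{v^3}=\frac{2(7u+30)}{v^7}\,[q-g(u)]
\]
are positive and decreasing in $v$. Hence $K_L$ and $K_L/x$ increase with $y$ and diverge as $v\to v_*$. By (C) and Eq.~(\ref{key}), the whole interval consists of maxima, and $T_L$ and $\delta P_L$ increase to infinity. For $c=c_3$ the condition $v_*<v_3$ always holds, which proves (ii).

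For $c=c_1$, Eq.~(\ref{roots}) gives $a>A(\sqrt{5/2})>1.13$. If $q\ge1/200>g(4/25)$, then $v_3>2/5$, so
\[
E(v_3)>1.13\times0.4\times18-8>0 .
\]
Thus $v_*<v_3$, and we obtain the unbounded arc in (iii).

The remaining intervals are $(0,v_*)$ and $(v_3,v_2)$ for $c_1$, and $(0,v_*)$ and $(v_2,v_1)$ for $c_3$. On all of them the signs of $x$, $F$ and $E$ give $K_L<0$. At $v=v_*$, Eq.~(\ref{Kdot}) reduces to $-w\dot T_{sp}\neq0$. So there are no other maxima. \hfill$\square$

\medskip
All these arcs lie at positive temperature and pressure. For $v\ge v_3$ they lie above the spinodal. There $T_{sp}$ and the spinodal pressure, which obeys $dP_{sp}=A\,dT_{sp}$, have a positive local minimum at $c_2$ and decrease to zero beyond $c_1$. For $v<v_3$, both $T$ and $P$ increase along the arc from $c_3$.

The termination is not an artifact of metastable states. Call a state an \emph{equilibrium} state if it minimizes the Gibbs free energy among black holes with the same $T$, $P$ and $Q$. Appendix~\ref{B} proves the following.

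\begin{theorem}\label{t3}
Let $d=6$ and $0<q<q_*$. If $c_1$ is an equilibrium state, so is every point of $L^{(1)}_-$, including its end point. If $c_3$ is an equilibrium state, so is every point of $L^{(3)}_+$.
\end{theorem}

The two inner lines can only be shortened by a first-order transition. So in the triple-point window exactly one of the four equilibrium lines is unbounded.

Table~\ref{tab1} evaluates Eq.~(\ref{six}) at the charge used in Ref.~\cite{XiaXu}, with $t=T/T_c-1$. The inner lines exist only within about $0.1\%$ of the critical temperature. At this charge their end points are also equilibrium states. The end of $L^{(3)}_-$ lies above the global maximum $T_{c3}$ of $T_{sp}$. The end of $L^{(1)}_+$ has $2\pi P\approx0.1255$, below the minimum $2\pi P\approx0.1258$ of the only loop of its isotherm. These numbers are illustrations and are not used in any proof.

\begin{table}[h]
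\centering
\caption{End points and highest reduced temperatures of the three finite lines at $Q=0.18$. The fourth line tends to $v_*\approx0.084$ as $T\to\infty$.}
\label{tab1}
\begin{tabular}{lcccc}
\hline\hline
 & $v_f$ & $\delta P_f/P_c$ & $t_f$ & $t_{\max}$\\
\hline
$L^{(1)}_-$ & $3.88$ & $-0.31$ & $3.0\times10^{-2}$ & $3.7\times10^{-2}$\\
$L^{(1)}_+$ & $1.235$ & $7.1\times10^{-3}$ & $7.3\times10^{-4}$ & $1.1\times10^{-3}$\\
$L^{(3)}_-$ & $0.933$ & $-1.1\times10^{-2}$ & $1.3\times10^{-4}$ & $5.8\times10^{-4}$\\
\hline\hline
\end{tabular}
\end{table}

\section{Universal scaling laws and breaking of the $\mathbb Z_2$ symmetry}\label{IV}

\subsection{Exact scaling coefficients}

At a regular critical point of Eq.~(\ref{eos}), define
\begin{equation}
k=-\ddot T_{sp}>0,\qquad \sigma=\dddot T_{sp}/\ddot T_{sp},\qquad \lambda=\dot w/w .
\end{equation}
Up to relative corrections of order $y^2$,
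\begin{gather*}
\dot T_{sp}=-ky\left(1+\tfrac{\sigma}{2}y\right),\qquad w=w_c(1+\lambda y),\\
x=w_cy\left(1+\tfrac{\lambda}{2}y\right),\qquad W=w_c^2(1+\lambda y).
\end{gather*}
To the same accuracy, Eq.~(\ref{locus}) gives
\[
K_L/x=ky\left[1+\left(\tfrac\sigma2+\lambda\right)y\right],\qquad K_L=w_cky^2\left[1+\tfrac12(\sigma+3\lambda)y\right].
\]
Integrating Eq.~(\ref{key}) with $x/w=y(1-\lambda y/2+\cdots)$, we find
\begin{align}
T_L-T_c&=\tfrac12ky^2\left[1+\left(\tfrac23\sigma+\lambda\right)y+O(y^2)\right],\label{Ty}\\
\delta P_L&=\tfrac23w_cky^3\left[1+\tfrac{3}{16}(3\sigma+7\lambda)y+O(y^2)\right].\label{Py}
\end{align}
Since $T_L$ is analytic, $s=\pm\sqrt{2(T-T_c)/k}$, with the upper sign on $L_+$, is an analytic coordinate on the curve near $c$. The two lines are therefore described by the \emph{same} convergent power series in $s$. Inverting Eq.~(\ref{Ty}) gives $y=s-(\sigma/3+\lambda/2)s^2+O(s^3)$. With $\rho/\rho_c=e^y$ we obtain
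\begin{equation}
\frac{\delta\rho^\pm}{\rho_c}=s\left[1+b_\rho s+O(s^2)\right],\qquad
\delta P^\pm=\frac23w_cks^3\left[1+b_Ps+O(s^2)\right],
\label{series}
\end{equation}
where
\begin{equation}
b_\rho=\frac{1-\lambda}{2}-\frac\sigma3,\qquad b_P=-\frac{7\sigma+3\lambda}{16}.
\label{b}
\end{equation}
The leading terms are the symmetric mean-field laws of Ref.~\cite{CuiFan}. The next terms have the form predicted in Ref.~\cite{LiJin2}. What remains to be decided is whether their coefficients vanish, and with which sign they appear.

\begin{theorem}\label{t4}
Consider a regular critical point of the charged GB-AdS black hole with $d\ge5$, and let $u=v_c^2$.
\begin{enumerate}
\item[(i)] For every dimension and charge,
\begin{equation}
16\,b_P-21\,b_\rho=\frac{3(24-u)}{u+6},
\label{sum}
\end{equation}
and $b_P$, $b_\rho$ never vanish together. The $\mathbb Z_2$ symmetry is therefore always broken at relative order $t^{1/2}$.
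\item[(ii)] For $d=6$,
\begin{equation}
\frac{\delta\rho^\pm}{\rho_c}=\pm\beta_0t^{1/2}\left[1\pm b_\rho\beta_0t^{1/2}+O(t)\right],\qquad
\frac{\delta P^\pm}{P_c}=\pm\alpha_0t^{3/2}\left[1\pm b_P\beta_0t^{1/2}+O(t)\right].
\label{final}
\end{equation}
With $\Delta=(u-2)(21u-20)(u+6)$, the coefficients are
\begin{gather}
\beta_0^2=\frac{2(u+6)(9u+4)}{3(u-2)(21u-20)},\qquad
\alpha_0=\frac{64(u+6)(9u+4)}{3(63u^2-48u+20)}\,\beta_0,\label{amp}\\
b_\rho=-\frac{168u^3+10u^2-2124u+2160}{3\Delta},\qquad
b_P=-\frac{1239u^3-1628u^2-10284u+12240}{16\Delta}.\label{bsix}
\end{gather}
\item[(iii)] For $d=6$ and every $0<q<q_*$, both $b_\rho$ and $b_P$ are positive at $c_1$ and negative at $c_3$. Close to either critical point, the inner line thus has the larger $|\delta\rho|$ and $|\delta P|$ at a given temperature.
\end{enumerate}
\end{theorem}

\noindent\emph{Proof.} In GB gravity, differentiating $w$ and Eq.~(\ref{Tsp}) at a zero of $F$ gives
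\begin{equation}
\lambda=\frac{u+18}{u+6},\qquad k=\frac{vF'}{\pi(u+6)^2},\qquad \sigma=\frac{8u}{u+6}-\frac{2uF''}{F'},
\label{ks}
\end{equation}
where a prime denotes $d/du$. Equation~(\ref{b}) gives $16b_P-21b_\rho=(15\lambda-21)/2$, which is Eq.~(\ref{sum}).

If both coefficients vanished, we would have $u=24$, $\lambda=7/5$ and $\sigma=-3/5$, and so $uF''/F'=7/2$. But for $d\ge5$ the charge term of Eq.~(\ref{F}), including its sign, is increasing and concave in $u$. At $u=24$ this gives $F''\le2(d-3)$ and $F'\ge48(d-3)-12$. Hence $uF''/F'\le8/7$, a contradiction. This proves (i).

For $d=6$, eliminating $q=g(u)$ after differentiation gives
\[
F'=\frac{3\Delta}{u(7u+30)},\qquad F''=-\frac{24(8u^2-83u+90)}{u^2(7u+30)},\qquad
\sigma=\frac{8(21u^3-46u^2-126u+180)}{\Delta}.
\]
Now $\beta_0^2=2T_c/k$ and $\alpha_0=4w_cT_c\beta_0/(3P_c)$. Substituting Eqs.~(\ref{crit}), (\ref{b}) and~(\ref{ks}) proves (ii).

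By Eq.~(\ref{roots}), $\Delta>0$ at both $c_1$ and $c_3$. For $0<u<1$ the two cubics in Eq.~(\ref{bsix}) exceed $2160-2124>0$ and $12240-10284-1628>0$. On $[2,5/2]$ both cubics are convex. The first takes the values $-704$ and $-462.5$ at the ends of this interval, and the second takes $-4928$ and $-4285.625$. Both are therefore negative throughout, which proves (iii). \hfill$\square$

\medskip
Table~\ref{tab2} compares these formulas with the fitted amplitudes $\alpha_\pm$, $\beta_\pm$ of Ref.~\cite{XiaXu}, read in reduced variables. Each exact amplitude lies between its two fitted values, and their ordering agrees with (iii). A sharper test is the ratio
\begin{equation}
\mathcal R=\frac{(\alpha_+-\alpha_-)/(\alpha_++\alpha_-)}{(\beta_+-\beta_-)/(\beta_++\beta_-)} .
\end{equation}
By Eq.~(\ref{final}), it equals $b_P/b_\rho$ to leading order for any small fitting range common to the four fits. The agreement is about $1\%$ at both critical points. The reported asymmetry is thus accounted for by the $t^{1/2}$ correction.

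\begin{table}[h]
\centering
\caption{Exact coefficients at $Q=0.18$ and the fits of Ref.~\cite{XiaXu}.}
\label{tab2}
\begin{tabular}{lcccccccc}
\hline\hline
 & $\alpha_0$ & fitted $\alpha_+,\ \alpha_-$ & $\beta_0$ & fitted $\beta_+,\ \beta_-$ & $b_P$ & $b_\rho$ & $b_P/b_\rho$ & fitted $\mathcal R$\\
\hline
IBH-LBH & $57.11$ & $68.0,\ 50.7$ & $3.359$ & $3.750,\ 3.120$ & $2.687$ & $1.681$ & $1.60$ & $1.59$\\
SBH-IBH & $198.4$ & $174.4,\ 245.8$ & $2.139$ & $1.908,\ 2.548$ & $-5.500$ & $-4.694$ & $1.17$ & $1.18$\\
\hline\hline
\end{tabular}
\end{table}

\subsection{The role of the unstable critical point}

The coefficients~(\ref{bsix}) diverge when $c$ merges with the unstable point $c_2$. This happens for $c_1$ as $q\to0$ and for $c_3$ as $q\to q_*$. Put $\ell=\ln(v_c/v_2)$. In either limit the other two roots of the quartic $u^2F$ stay away from the merging pair. Hence
\[
\dot T_{sp}=-ky\,(1-y/\ell)\,[1+O(y)],
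\]
where the last factor is analytic near $y=0$, uniformly in $q$.

Set $y=\ell z$ and let $\ell\to0$ with $z$ bounded. Up to relative corrections of order $\ell$, we have $T_c-T_{c2}=k\ell^2/6$ and $K_L=w_ck\ell^2z^2(1-z)$. Equation~(\ref{key}) then gives
\begin{equation}
\frac{T_L-T_c}{T_c-T_{c2}}\to3z^2-4z^3,\qquad
\frac{\delta P_L}{w_c\,\ell\,(T_c-T_{c2})}\to4z^3-\frac92z^4 .
\label{merge}
\end{equation}
This scaling form has no free parameters, is the same in both limits, and is not $\mathbb Z_2$ symmetric.

The inner line is $0<z\le2/3$. It reaches its highest temperature $T_c+\frac14(T_c-T_{c2})$ at $z=1/2$. The outer line is $z<0$, and for $|z|\gg1$ its exponents cross over from $(1/2,\,3/2)$ to $(1/3,\,4/3)$. In these limits the symmetric law~(\ref{law}) therefore holds only for $T-T_c\ll T_c-T_{c2}$. The limits lie outside the triple-point window, but they identify the nearby unstable critical point as a source of the asymmetry.

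\section{Conclusion}\label{V}

We have solved for the supercritical crossover lines of charged Gauss-Bonnet and Lovelock AdS black holes. The relation $d(\delta P)=(x/w)\,d\kappa_T^{-1}$ forces the compressibility to decrease along any line of maxima as it leaves a critical point. As a result, no such line can reach a second critical point, and $L_-$ always ends. In the triple-point window of the six-dimensional GB model, the maxima form exactly six arcs. Three are finite crossover lines, one is an unbounded crossover line, and two are Widom-type branches.

The question raised in Ref.~\cite{XiaXu} has a definite answer. The $\mathbb Z_2$ symmetry of the leading amplitudes is exact, and it is broken at the next order in every dimension $d\ge5$ and at every charge. In six dimensions the sign of the breaking is fixed at both critical points, and its size accounts for the published fits.

Our results concern the standard prescription for $L_\pm$. The positions of the end points will change with the paths and the response function~\cite{XuBag}. We have not determined the charges at which an inner line meets a first-order transition before its own end point. Rotating black holes, whose equation of state is not linear in $T$, also lie outside the present argument.

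\appendix

\section{Proof of Lemma~\ref{l1}}\label{A}

The quartic $\Phi(u)=u^2F=3u^2(u-2)^2-2q(7u+30)$ has the three positive roots $u_i$. We have
\[
\Phi(0)<0,\qquad \Phi(-u_3)=\Phi(u_3)+24u_3^3+28qu_3>0 .
\]
So its fourth root is $-m$, with $0<m<u_3$. For $u>u_3$ it follows that $m/(u+m)^2<u_3/(u-u_3)^2$. Since $d/dy=-2u\,d/du$,
\begin{equation}
\frac{d^2\ln|F|}{dy^2}=-\sum_{i=1}^3\frac{4uu_i}{(u-u_i)^2}+\frac{4um}{(u+m)^2}<-\frac{4uu_1}{(u-u_1)^2}.
\label{A1}
\end{equation}
Direct differentiation also gives
\begin{equation}
\frac{d^2\ln|x|}{dy^2}=-\frac{E}{v^4x^2},\qquad
-\frac{d^2\ln E}{dy^2}=\frac{72\,a\,v^4x}{E^2}.
\label{A2}
\end{equation}
By Eq.~(\ref{six}), $\ln|K_L/x|=\ln|F|-\ln E+3y+\text{const}$.

On three of the four intervals $x<0$ and $F>0$. There $E=v^4W>0$ and $K_L>0$. The right-hand sides of Eqs.~(\ref{A1}) and~(\ref{A2}) are all negative, and the claim follows.

The remaining case is $c=c_1$ on $(v_2,v_1)$, where $x>0$ and $F<0$. Here $a>1.13$ and $v>\sqrt{20/21}$, so $av>1$. This gives $E>av(u+10)>0$, and so $K_L>0$. Using $v^3x<u+2$,
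\[
\frac{72\,a\,v^4x}{E^2}<\frac{72(u+2)}{(u+10)^2}\le\frac94 ,
\]
where the last step is $(u-6)^2\ge0$. By Eq.~(\ref{roots}), $1<u_1/u<21/8$, so
\[
\frac{4uu_1}{(u-u_1)^2}>\frac{4\cdot168}{169}>\frac94 .
\]
Thus $\ln|K_L/x|$ has negative second derivative. Adding the concave function $\ln|x|$ gives the same for $\ln K_L$. \hfill$\square$

\section{Proof of Theorem~\ref{t3}}\label{B}

Let $V\propto v^5$ be the thermodynamic volume. By the equal-area form of the first law, the state $(T,v)$ is an equilibrium state if and only if
\begin{equation}
D_v(r)=\int_v^r\left[P(v,T)-P(r',T)\right]dV(r')\ge0\qquad\text{for all }r>0 .
\end{equation}
Since $A$ is decreasing, $\partial_TD_v(r)\ge0$. So an equilibrium state remains one when $T$ is raised at fixed $v$.

Suppose $c_1$ is an equilibrium state, and take $T=T_{c1}$ and $v>v_1$. The isotherm is decreasing on $[v_1,\infty)$, because $T_{sp}\le T_{c1}$ there. Hence $D_v(r)\ge0$ for $r\ge v_1$. For $r<v_1$,
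\[
D_v(r)=D_v(v_1)+D_{v_1}(r)+\left[P(v,T_{c1})-P_{c1}\right]\left[V(r)-V(v_1)\right],
\]
and all three terms are nonnegative. So every state with $v\ge v_1$ and $T\ge T_{c1}$ is an equilibrium state.

The same argument at $c_3$ covers all states with $v\le v_3$ and $T\ge T_{c3}$. By Theorem~\ref{t2}(ii), these include $L^{(3)}_+$.

It remains to show that $T_L>T_{c1}$ on $L^{(1)}_-$. On $(v_1,\infty)$ the function $T_L$ rises from $T_{c1}$ and then falls. It therefore suffices to show $v_f<4$ and $T_L(4)>T_{c1}$.

We have $0<q<0.041$ and $1.13<a<\sqrt2<1.42$. At $v=4$,
\[
587.9<F<588,\qquad 0<F'<84.01,\qquad A=\tfrac9{32},\qquad w=\tfrac{11}{32},\qquad E=136a-8 .
\]
Hence
\[
v\frac{d\ln K_L}{dv}=\frac{32F'}{F}+\frac{w}{a-A}-3-\frac{264a}{E}<4.58+0.41-3-2.02<0,
\]
which gives $v_f<4$. Also
\[
2\pi T_L(4)=\frac{50-q/128}{88}+\frac{F\,(a-9/32)}{22\,(136a-8)}>0.568+0.155>\frac1{\sqrt2}.
\]
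Finally, $2\pi T_{sp}<(3u+2)/[v(u+6)]$. By Eq.~(\ref{Tsp}) with $q=0$, this bound is decreasing in $v$, and it equals $1/\sqrt2$ at $u=2$. Since $u_1>2$, we get $2\pi T_{c1}<1/\sqrt2<2\pi T_L(4)$. \hfill$\square$

\end{document}
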